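# An elementary computation of the Stokes multiplier of Painlevé I

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that the Stokes multiplier of the tronquée solutions of the first Painlevé equation is $i\sqrt{6/(5\pi)}$. The coefficients of the formal solution form one edge of a triangular array whose other edge is explicit. Along each row the array satisfies a two-term recurrence up to a negligible error, and the constant then follows from Stirling's formula.

## 1. The theorem

In the normalization of Costin, Costin and Huang [3], the equation $y''=6y^2+z$ becomes

$$h''+\frac{h'}{x}=h+\frac{h^2}{2}+\frac{392}{625\,x^4}. \tag{1}$$

**Theorem.** *Let $h$ be a solution of (1) that tends to $0$ along the positive real axis. Then $h$ continues holomorphically to all large $x$ with $\operatorname{Re}x\ge0$, and there are constants $C_\pm$ such that*

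$$h(x)=C_\pm\,x^{-1/2}e^{-x}+O(1/x)\qquad\text{uniformly for }0\le\pm\arg x\le\pi/2 .$$

*They satisfy*

$$C_-=C_++\mu,\qquad \mu=i\sqrt{\frac{6}{5\pi}} .$$

This contains the main theorem of [3] (Theorem 1 there). That theorem assumes $h=Cx^{-1/2}e^{-x}+o(x^{-1/2})$ on every ray with $0\le\arg x\le\pi/2$. It concludes that the same holds, with $C+\mu$ in place of $C$, on every ray with $-\pi/2\le\arg x\le0$. The assumption on the ray $\arg x=0$ gives $h\to0$, and the assumption on the ray $\arg x=\pi/2$ gives $C=C_+$.

### Earlier proofs

The value of $\mu$ is due to Kapaev [9] and Kapaev–Kitaev [11], who used isomonodromy. I know of four ways to derive it.

* **Riemann–Hilbert analysis.** Kapaev [10] gave a complete proof by the Deift–Zhou method; see also Deaño [4]. It needs the inverse monodromy problem, an Airy parametrix and singular integral equations.
* **Exact WKB analysis.** Takei [12] derived $\mu$ under assumptions on Borel transforms. For recent rigorous work on this method see [2].
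* **Crossing the pole sector.** The 43-page paper [3] follows a solution through its poles using asymptotic constants of motion, and matches these to Borel-summed transseries.
* **Large-order asymptotics.** The multiplier can be read off from the growth of the coefficients of the formal solution. Joshi and Kitaev [8] found this growth directly, up to the constant factor. In 2026 Guo, Yang and Zagier [6] obtained the factor from uniform asymptotics of $\psi$-class intersection numbers. They use the Witten–Kontsevich theorem, the Virasoro recursion for all $n$-point numbers, known bounds on two-point numbers, and techniques of Aggarwal [1].

### What is new

The contribution is the proof. Its only analytic tools are the contraction principle, Cauchy's formula and Stirling's formula, and it quotes no result on Painlevé equations. The step that I believe is new is to compute $\mu$ from the two-index recurrence (13), by the single estimate of Section 4.

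Several ideas are borrowed. Lemma 3 is the standard Cauchy–Heine argument, which Kapaev [10] uses in the opposite direction. The series $R$ of Section 3 is the Gelfand–Dickey resolvent [5]. Comparing the Painlevé coefficients with an explicit sequence, through a recursion whose quadratic terms are negligible, is in the spirit of [1, 6].

Integrability enters once, through the formal identity (14), which we verify directly. It is the spectral equation of the Lax pair [7], written for a product of two solutions. So the proof does not share the aim of [3] of using the Painlevé property alone. It neither needs nor reproves the pole-sector asymptotics of [3].

## 2. Reduction to the formal solution

With $f=x^{1/2}h$, equation (1) reads

$$f''-f=N(f):=-\frac{f}{4x^2}+\frac{f^2}{2x^{1/2}}+\frac{392}{625}\,x^{-7/2}. \tag{2}$$

**Lemma 1.** *Equation (1) has a holomorphic solution $h_+=O(x^{-4})$ defined for all large $x$ with $\operatorname{Im}x>-1$.*

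*Proof.* Put $\ell(x)=\operatorname{Im}x+|\operatorname{Re}x|$ and $\Omega=\{\ell>X\}$, with $X$ large. On $\Omega$ we have $-\pi/4<\arg x<5\pi/4$ and $|x|\ge\ell(x)/\sqrt2$. Consider the holomorphic functions on $\Omega$ with finite norm $\|f\|=\sup\ell^{7/2}|f|$. Integrating along rays, define

$$(G\phi)(x)=-\frac12\int_x^{x+(i+1)\infty}e^{x-\xi}\phi(\xi)\,d\xi+\frac12\int_x^{x+(i-1)\infty}e^{\xi-x}\phi(\xi)\,d\xi .$$

Then $(G\phi)''-G\phi=\phi$. Since $\ell$ does not decrease along either ray, $\|G\|\le\sqrt2$. In particular $\|GN(0)\|<3$.

On the ball $\|f\|\le4$, the map $N$ has Lipschitz constant $O(X^{-2})$. So for large $X$ the map $GN$ is a contraction of this ball, and its fixed point solves (2). Finally, $\ell(x)\ge|x|-2$ when $\operatorname{Im}x>-1$. ∎

Equation (1) is invariant under $x\mapsto-x$. So $h_-(x):=h_+(-x)$ is a solution for large $x$ with $\operatorname{Im}x<1$.

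**Lemma 2.** *Let $h$ be as in the Theorem. For each sign, $h$ continues holomorphically to all large $x$ with $0\le\pm\arg x\le\pi/2$, and there*

$$h=h_\pm+x^{-1/2}e^{-x}\bigl(C_\pm+O(x^{-1/2})\bigr)$$

*for some constant $C_\pm$.*

*Proof.* We treat the upper sign; the other case is its mirror image. If $h_2$ solves (1), then $h_1=h_2+x^{-1/2}\delta$ solves (1) exactly when

$$\delta''=(1+p)\,\delta,\qquad p=\frac{h_1+h_2}{2}-\frac1{4x^2}. \tag{3}$$

For $\delta=e^{-x}F$ this reads $F''-2F'=pF$, which follows by differentiation from

$$F(x)=C+\frac12\int_0^\infty(1-e^{-2r})\,(pF)(x+r)\,dr . \tag{4}$$

*Step 1: $h=O(x^{-4})$ on the real axis.* Take $h_1=h$ and $h_2=h_+$. Then $p\to0$, so $w=|\delta|^2=o(x)$ satisfies $w''\ge2\operatorname{Re}(1+p)\,w\ge w$ on some interval $[x_0,\infty)$. For $\varepsilon>0$, the function $w-w(x_0)e^{x_0-x}-\varepsilon e^x$ is negative at $x_0$ and near $\infty$. Its second derivative is at least its value, so it has no positive maximum. Letting $\varepsilon\to0$ gives $w=O(e^{-x})$.

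*Step 2: differences on the real axis.* Let $h_1,h_2$ be any two solutions that tend to $0$. By Step 1, $p$ is integrable and $\delta\to0$. For this fixed $p$ and $C=1$, the right side of (4) is a contraction on bounded continuous functions on a far half-line. So the linear equation (3) has a solution $\delta_0\sim e^{-x}$, and a second solution $\delta_0\int^x\delta_0^{-2}\sim e^x/2$. Hence $\delta$ is a multiple of $\delta_0$:

$$h_1-h_2=(c+o(1))\,x^{-1/2}e^{-x},\qquad\text{with $c=0$ only if }h_1=h_2. \tag{5}$$

Let $C_+$ be the constant $c$ for the pair $h,h_+$.

*Step 3: continuation.* Let

$$S=\{\operatorname{Re}x>-1,\ \operatorname{Im}x>-1,\ \operatorname{Re}x+\operatorname{Im}x>X\}.$$

Consider (4) on $S$, with $C=C_+$ and $p=h_+-\frac1{4x^2}+\frac12x^{-1/2}e^{-x}F$. For $|F-C_+|\le1$, both $pF$ and its derivative with respect to $F$ are $O(\omega)$, where

$$\omega(x)=|x|^{-2}+|x|^{-1/2}e^{-\operatorname{Re}x}.$$

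On $S$ we have $\int_0^\infty\omega(x+r)\,dr=O(|x|^{-1/2})$. So for large $X$, the right side of (4) is a contraction on the holomorphic functions with $|F-C_+|\le1$. Its fixed point satisfies $F=C_++O(x^{-1/2})$.

The function $h_++x^{-1/2}e^{-x}F$ solves (1) on $S$. By (5) it equals $h$ on the real axis. ∎

Using (5), **define** $\mu$ by

$$\Delta(x):=h_+(x)-h_-(x)=(\mu+o(1))\,x^{-1/2}e^{-x},\qquad x\to+\infty. \tag{6}$$

Subtracting the two formulas of Lemma 2 on the real axis gives $C_-=C_++\mu$. This proves the Theorem except for the value of $\mu$.

**Lemma 3.** *Equation (1) has a formal solution $\sum_{g\ge2}c_gx^{-2g}$ with*

$$c_g=-\Bigl(\frac{\mu}{\pi i}+o(1)\Bigr)\,\Gamma\bigl(2g-\tfrac12\bigr).$$

*Proof.* Fix a large $Y$. Apply Cauchy's formula to $h_+$ on the upper half of $\{|\xi|>Y\}$ and to $h_-$ on the lower half, and add the results. Since $\Delta$ is odd, for $x$ in the upper half we get

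$$h_+(x)=\frac1{\pi i}\int_Y^\infty\frac{\xi\,\Delta(\xi)}{\xi^2-x^2}\,d\xi-\frac1{2\pi i}\oint_{|\xi|=Y}\frac{H(\xi)}{\xi-x}\,d\xi .$$

Here $H$ is the even function equal to $h_\pm$ for $\pm\operatorname{Im}\xi>0$. The last term is a convergent series in $x^{-2}$ whose $g$-th coefficient is $O(Y^{2g})$.

In the sector $|\arg x-\pi/2|<\pi/4$ we have $|\xi^2-x^2|\ge|x|^2$ for real $\xi$. Expanding the first kernel as a finite geometric sum therefore gives an asymptotic expansion $h_+\sim\sum_{g\ge1}c_gx^{-2g}$ in this sector, with

$$c_g=-\frac1{\pi i}\int_Y^\infty\xi^{2g-1}\Delta(\xi)\,d\xi+O(Y^{2g}).$$

Now (6) gives the stated asymptotics, and $c_1=0$ because $h_+=O(x^{-4})$. Asymptotic expansions of holomorphic functions in a sector can be differentiated termwise, so the series solves (1) formally. ∎

## 3. A triangular array

This section is purely algebraic. For $W=1-\frac4{25}x^{-2}+h$, equation (1) becomes

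$$\Bigl((x\partial_x)^2-\tfrac4{25}\Bigr)W=\tfrac12x^2(W^2-1).$$

Insert the formal solution, and put $x^2=\frac{24}{25}q^5$ and $u=qW$. Since $q\partial_q=\frac52x\partial_x$, we obtain

$$(q^{-1}\partial_q)^2u=3u^2-3q^2,\qquad u=q-v,\qquad v=\sum_{g\ge1}v_g\,q^{1-5g}. \tag{7}$$

This is Painlevé I in the variable $q^2/2$. Here $v_1=\frac16$, and $v_g=-(25/24)^gc_g$ for $g\ge2$. By Lemma 3,

$$v_g=\Bigl(\frac\mu{\pi i}+o(1)\Bigr)\Bigl(\frac{25}{24}\Bigr)^g\,\Gamma\bigl(2g-\tfrac12\bigr). \tag{8}$$

Introduce a second variable $s$. We work with formal sums of homogeneous Laurent polynomials in $s^{1/2}$ and $q$ whose degrees tend to $-\infty$, where $\deg s=\deg q=1$. **From now on a prime denotes the derivation**

$$f'=q^{-1}(\partial_q+\partial_s)f .$$

It lowers degrees by $2$, commutes with $\partial_s$, and kills $\lambda:=s-q$. By (7), $u'''=6uu'-6$. Put

$$Q=\lambda+u=s-v,\qquad Lf=f'''-4Qf'-2Q'f .$$

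**Lemma 4 (the two edges).** *The equation $LR=0$ has a solution*

$$R=\sum_{g\ge0}R_g,\qquad R_0=s^{-1/2},\qquad R_g=\sum_{k=1}^{3g}r_{g,k}\,s^{-k-1/2}q^{k-5g}\quad(g\ge1), \tag{9}$$

*in which*

$$r_{g,1}=\frac{v_g}2,\qquad r_{g,3g}=a_g:=\frac{\Gamma(3g+\frac12)}{\sqrt\pi\;12^g\,g!}. \tag{10}$$

*Proof.* We solve

$$4QR^2+(R')^2-2RR''=4, \tag{11}$$

whose derivative is $-2R\cdot LR=0$. For $g\ge1$, the part of (11) of degree $-5g$ is

$$s^{1/2}R_g=-\frac s2\sum_{\substack{m+n=g\\ m,n\ge1}}R_mR_n+\frac12\sum_{\substack{j+m+n=g\\ j\ge1}}v_jq^{1-5j}R_mR_n+\frac18\sum_{m+n=g-1}\bigl(2R_mR_n''-R_m'R_n'\bigr).$$

This defines $R_g$ recursively, and we check (9) by induction.

A derivative raises the order of the pole at $s=0$ by at most one. So the right side has a pole of order at most $3g$. Next, the $R_m$ with $m\ge1$, and all the derivatives $R_m'$ and $R_m''$, contain only the powers $s^{-3/2},s^{-5/2},\dots$. So the right side is $\frac12v_gq^{1-5g}s^{-1}$ plus terms in $s^{-2},\dots,s^{-3g}$. This proves (9) and $r_{g,1}=v_g/2$.

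Now take the coefficient of $s^{-3g-1/2}q^{-2g-1}$ in $LR=0$. The terms containing $v$ have poles of lower order and do not contribute. With $r_{0,0}=1$ we get

$$12g\;r_{g,3g}=(3g-\tfrac12)(3g-\tfrac32)(3g-\tfrac52)\;r_{g-1,3g-3}, \tag{12}$$

which gives $r_{g,3g}=a_g$. ∎

Set $r_{g,k}=0$ for all pairs $(g,k)$ other than $(0,0)$ and those with $1\le k\le3g$.

**Lemma 5 (the rows).** *For $1\le k<3g$,*

$$5(3g-k)\,r_{g,k}-2(5g-k-1)\,r_{g,k+1}=\sum_{\substack{m+n=g\\ m\ge1,\ n\ge0}}v_m\Bigl[(5n-5m-k+1)\,r_{n,k}+(k-\tfrac12)\,r_{n,k-1}\Bigr]. \tag{13}$$

*Proof.* Let $A=2\lambda-u=2s-3q+v$. We claim that

$$E:=3\,\partial_sR+AR'-A'R=0. \tag{14}$$

Applying $\partial_s$ to $LR=0$ gives $L(\partial_sR)=4R'$. The Painlevé equation gives $LA=-u'''+6uu'=6$. Expanding both sides shows that, for arbitrary $A$ and $R$,

$$L(AR'-A'R)=A\,(LR)'+2A'\,LR-R\,(LA)'-2R'\,LA .$$

Hence $LE=12R'-12R'=0$.

Suppose that $E\ne0$, and let $e$ be its homogeneous part of highest degree. This degree is at most $-3/2$. The highest-degree part of the equation $LE=0$ is $2se'+s'e=0$, that is, $(s^{1/2}e)'=0$. So for $s,q>0$, the function $s^{1/2}e$ is constant along the ray $(s+\tau,q+\tau)$, $\tau\ge0$. It has negative degree, so it tends to $0$ along this ray. Thus $e=0$, a contradiction, and (14) follows.

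Multiplied by $q$, identity (14) reads

$$(2s-3q)\,\partial_qR+2s\,\partial_sR+R=(\partial_qv)\,R-v\,(\partial_q+\partial_s)R .$$

The coefficient of $s^{-k-1/2}q^{k-5g}$ in this equation is (13). ∎

As a check, the first two rows are

$$\tfrac1{12},\ \tfrac18,\ \tfrac5{32}\qquad\text{and}\qquad\tfrac{49}{144},\ \tfrac{49}{96},\ \tfrac{35}{48},\ \tfrac{175}{192},\ \tfrac{231}{256},\ \tfrac{1155}{2048},$$

in agreement with $v_1=\frac16$ and $v_2=\bigl(\frac{25}{24}\bigr)^2\frac{392}{625}=\frac{49}{72}$.

## 4. The value of the multiplier

If the right side of (13) were zero, row $g$ would be $a_gb_{g,k}$, where

$$b_{g,k}=\Bigl(\frac25\Bigr)^{3g-k}\binom{5g-k-1}{2g-1}.$$

Indeed, $b_{g,3g}=1$ and $5(3g-k)\,b_{g,k}=2(5g-k-1)\,b_{g,k+1}$. We therefore put

$$\rho_{g,k}=\frac{r_{g,k}}{a_g\,b_{g,k}}\qquad(1\le k\le3g),$$

so that $\rho_{g,3g}=1$.

Stirling's formula gives

$$\frac{\Gamma(3g+\frac12)}{\Gamma(3g)}\sim\sqrt{3g},\qquad\frac{\Gamma(5g-1)}{g!\,\Gamma(2g)\,\Gamma(2g-\frac12)}\sim\frac{(2/5)^{3/2}}{2\pi\sqrt g}\Bigl(\frac{5^5}{2^4}\Bigr)^g .$$

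Hence

$$2a_gb_{g,1}=\frac5{\sqrt\pi}\Bigl(\frac2{375}\Bigr)^g\,\frac{\Gamma(3g+\frac12)\,\Gamma(5g-1)}{\Gamma(3g)\,g!\,\Gamma(2g)}\sim\frac1\pi\sqrt{\frac6{5\pi}}\,\Bigl(\frac{25}{24}\Bigr)^g\,\Gamma\bigl(2g-\tfrac12\bigr).$$

By (10), $\rho_{g,1}=v_g/(2a_gb_{g,1})$. Comparing with (8) yields

$$\lim_{g\to\infty}\rho_{g,1}=\frac{\mu}{i\sqrt{6/(5\pi)}}. \tag{15}$$

In particular the sequence $\rho_{g,1}$ is bounded. It remains to show that its limit is $1$.

**Lemma 6.** *As $g\to\infty$, $\ \max_k|\rho_{g,k}-1|=O(g^{-1}\log g)$.*

*Proof.* We use two inequalities. First, by (12), the ratio $a_g/a_{g-1}$ increases with $g$ and is asymptotic to $\frac94g^2$. So $a_ma_{g-m}\le a_2a_{g-2}$ for $2\le m\le g-2$, and

$$\sum_{m=1}^{g-1}a_ma_{g-m}\le2a_1a_{g-1}+g\,a_2a_{g-2}=O(a_g/g^2). \tag{16}$$

Second, let $m+n=g$ with $m,n\ge1$, and let $l\in\{k-1,k\}$ with $1\le l\le3n$. By Vandermonde's identity and Pascal's rule,

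$$\binom{5m-2}{2m-1}\binom{5n-l-1}{2n-1}\le\binom{5g-l-3}{2g-2}\le\binom{5g-k-1}{2g-1}.$$

Therefore

$$b_{m,1}\,b_{n,l}\le\tfrac52\,b_{g,k}. \tag{17}$$

Let $M_g\ge1$ be the largest value of $|\rho_{n,l}|$ in the rows $n\le g$. For $g\ge2$, divide (13) by $a_gb_{g,k}$.

* The left side becomes $5(3g-k)(\rho_{g,k}-\rho_{g,k+1})$.
* The term $n=0$ on the right becomes $\rho_{g,1}=O(1)$ if $k=1$, and vanishes otherwise.
* In the other terms, the numerical coefficients are $O(g)$, while $v_m=O(a_mb_{m,1})$ and $|r_{n,l}|\le M_{g-1}a_nb_{n,l}$. By (16) and (17), these terms contribute $O(M_{g-1}/g)$ in total, uniformly in $k$.

Divide by $5(3g-k)$ and sum along the row, starting from $\rho_{g,3g}=1$. This gives

$$\max_k|\rho_{g,k}-1|\le O\Bigl(\frac1g\Bigr)+O\Bigl(\frac{M_{g-1}}g\Bigr)\sum_{k=1}^{3g-1}\frac1{3g-k}=O\Bigl(M_{g-1}\frac{\log g}g\Bigr).$$

For large $g$ it follows that $M_g\le\max(M_{g-1},\,1+\frac12M_{g-1})\le\max(M_{g-1},2)$. So $M_g$ is bounded, and the lemma follows. ∎

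By (15) and Lemma 6,

$$\mu=i\sqrt{\frac6{5\pi}},$$

which completes the proof of the Theorem. ∎

**The tritronquée solution.** The companion statement in [3] also follows. Let $h_t$ be a solution that tends to $0$ for $-\pi/2\le\arg x\le3\pi/2$. Apply the Theorem to $h_t(x)$ and to $h_t(e^{i\pi}x)$. As $x\to+i\infty$, this shows that $x^{1/2}h_t$ equals both $C_+e^{-x}+o(1)$ and $\tilde Ce^{x}+o(1)$, for some constant $\tilde C$. Hence $C_+=0$, and $h_t=h_+$ by (5). Therefore $h_t=O(x^{-4})$ as $x\to+i\infty$, and $h_t\sim\mu\,x^{-1/2}e^{-x}$ as $x\to-i\infty$.
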